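\documentclass[pre,onecolumn,amsmath,amssymb,aps]{revtex4}
\usepackage{bm}

\newcommand{\feq}{f^{\rm eq}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Comment on the stability of the entropic lattice Boltzmann equation:\\
A constant relaxation time has a nonlinear stability threshold\\
of the order of the viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lattice Bhatnagar-Gross-Krook (LBGK) schemes with the entropic equilibrium and a constant relaxation time have been found to be unconditionally linearly stable. We prove that, on suitable fixed periodic grids, their nonlinear stability threshold is exactly of the order of the lattice viscosity $\nu$, as it is for the standard equilibrium. Below the threshold, both schemes agree with the entropic lattice Boltzmann equation (ELBE), uniformly in time. Above it, there are data of size $O(\nu)$ that reach a speed independent of $\nu$ on the D2Q9 lattice, and data of size $O(\nu)$ that reach the lattice speed on D3Q27. On D2Q9, an explicit flow of size $O(\nu\ln(1/\nu))$ reaches the lattice speed. ELBE keeps all these data small forever.
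\end{abstract}

\maketitle

From simulations of a cavity flow, Luo, Liao, Chen, Peng and Zhang \cite{Luo} concluded that the entropic lattice Boltzmann equation (ELBE) is no more stable than the lattice Bhatnagar-Gross-Krook (LBGK) scheme. Karlin and Succi \cite{KS} objected that the scheme tested had a constant relaxation time. They argued from truncation errors that such a scheme is equivalent to standard LBGK at low Mach number, and that stability comes from the entropy condition. Later, Hosseini and Karlin \cite{HK} found that the entropic equilibrium alone, with a constant relaxation time, gives unconditional \emph{linear} stability, which the polynomial equilibria do not. These works leave open whether the entropy condition is really needed at small Mach number, and over what range the schemes are equivalent.

This Comment answers both questions for perturbations of the fluid at rest. The relevant parameter is the amplitude divided by the lattice viscosity $\nu$, that is, the cell Reynolds number. When it is small, the schemes agree for all time. When it exceeds a constant, a constant relaxation time admits runaway solutions with either equilibrium, however small the Mach number is. ELBE admits none.

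Let us first fix the schemes. The velocities are $\bm v_i\in\{-1,0,1\}^d$ with $d\le3$ (D1Q3, D2Q9, D3Q27). The weights are $W_i=\prod_\mu w(v_{i\mu})$, with $w(0)=2/3$ and $w(\pm1)=1/6$. The grid is finite and periodic. We put $\rho=\sum_if_i$ and $\bm j=\rho\bm u=\sum_i\bm v_if_i$. The LBGK scheme is
\begin{equation}\label{lbgk}
f_i(\bm x+\bm v_i,t+1)=f_i+2\beta(\feq_i-f_i),\qquad \beta=\frac1{1+6\nu},\qquad 0<\nu\le\frac16 .
\end{equation}
The \emph{standard} equilibrium is $\rho W_i[1+3\bm u\cdot\bm v_i+\frac92(\bm u\cdot\bm v_i)^2-\frac32u^2]$. The \emph{entropic} equilibrium \cite{AKO} minimizes $H=\sum_if_i\ln(f_i/W_i)$ at given $\rho$ and $\bm j$:
\begin{equation}\label{ent}
\feq_i=\rho\prod_\mu e(v_{i\mu};u_\mu),\qquad e(0;u)=1-p,\quad e(\pm1;u)=\frac{p\pm u}2,\quad p=\frac{2\sqrt{1+3u^2}-1}3 .
\end{equation}
More generally, we call an equilibrium \emph{admissible} if it is a smooth function of $(\rho,\bm j)$ near $(1,\bm 0)$, does not depend on $\nu$, has density $\rho$ and momentum $\bm j$, respects the lattice symmetries, and satisfies
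\begin{equation}\label{adm}
\feq_i=W_i\left[\rho+3\bm j\cdot\bm v_i+\tfrac92(\bm j\cdot\bm v_i)^2-\tfrac32j^2\right]+O\big((|\rho-1|+|\bm j|)^3\big).
\end{equation}
The standard and entropic equilibria are both admissible.

ELBE \cite{KFO} uses (\ref{ent}) and replaces $2\beta$ in (\ref{lbgk}) by $\alpha\beta$. Here $\alpha$ is the largest number such that
\begin{equation}\label{alpha}
f+\alpha(\feq-f)\ge0,\qquad H\big(f+\alpha(\feq-f)\big)\le H(f),
\end{equation}
and $\alpha=2$ if $f=\feq$. This is the nontrivial root of the entropy condition when that root exists. Otherwise it is the positivity rule suggested in \cite{GP}.

We say that a run \emph{breaks down} when some node has $\rho\le0$ or $|u_\mu|\ge1$. No positive populations have such moments. Negative populations alone are not counted as breakdown.

Write $f_i=W_i(1+\phi_i)$, and set $\av{\phi}=\sum_iW_i\phi_i$ and $(\phi,\phi')=\sum_{\bm x}\av{\phi\phi'}$, with norm $\|\cdot\|$. Streaming, $(S\phi)_i(\bm x)=\phi_i(\bm x-\bm v_i)$, is an orthogonal map. Let $P\phi=\rho-1+3\bm j\cdot\bm v$ be the orthogonal projection on the conserved moments, and let $Q=1-P$. With
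\[
\eta=2-2\beta=\frac{12\nu}{1+6\nu}\in(0,1],
\]
Eq.~(\ref{lbgk}) reads $\phi(t+1)=F_\eta(\phi(t))$, where
\begin{equation}\label{F}
F_\eta(\phi)=U_\eta\phi+(2-\eta)SN(\phi),\qquad U_\eta=S[P-(1-\eta)Q].
\end{equation}
By (\ref{adm}), the nonlinear term satisfies
\begin{equation}\label{N}
PN=0,\qquad N(\phi)=\tfrac92(\bm j\cdot\bm v)^2-\tfrac32j^2+O(|\phi|^3).
\end{equation}
Note that $\|U_\eta\|\le1$, which is the weighted stability property of \cite{JYong}, and that $U=U_0$ is orthogonal. Below, $c$ and $C$ are positive constants independent of $\nu$, of the amplitude $\eps$, and of time.

We begin with the range in which the equivalence asserted in \cite{KS} holds. Part (a) below is the usual consequence of the $H$-theorem and is included for comparison.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $\eps=\|\phi(0)\|$.}

\emph{(a) ELBE never breaks down from positive data. If $\eps\le1/60$, it satisfies $\|\phi(t)\|\le2\eps$ for all $t$, all $\nu$ and all grids.}

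\emph{(b) Fix a grid and an admissible equilibrium. If $\eps\le c\nu$, LBGK satisfies $\|\phi(t)\|\le2\eps$ for all $t$. For the entropic equilibrium, $c$ does not depend on the grid.}

\emph{(c) Fix a grid and two admissible equilibria. If $\eps\le c\nu$, the two LBGK runs from the same data differ by at most $C\eps^3/\nu$ for all $t$. Each differs from the ELBE run by at most $C\eps^2/\nu$.}

\medskip
\noindent\emph{Proof.} (a) The post-collision state is a convex combination of $f$, with weight $1-\beta>0$, and the state in (\ref{alpha}). It is therefore positive, and its $H$ is at most $H(f)$. Put $\Phi(s)=(1+s)\ln(1+s)-s$. Since mass is conserved, $\mathcal H=\sum_{\bm x}\av{\Phi(\phi)}$ does not increase.

For $|s|\le1/2$ we have $s^2/3\le\Phi(s)\le s^2$. As $W_i\ge1/216$, initially $|\phi_i|\le1/2$, so $\mathcal H\le\eps^2$ at all times. Hence $\Phi(\phi_i)\le216\eps^2<1/12$, which forces $|\phi_i|<1/2$. Thus $\|\phi\|^2\le3\eps^2$.

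(b) Let $L$ be a period of $S$, and let $Z=\{\phi:QS^t\phi=0\text{ for all }t\}$. The space $Z^\perp$ is invariant under $S$ and $P$ and contains the range of $Q$. For $\xi\in Z^\perp$ and $\xi_t=U_\eta^t\xi$,
\[
\|\xi_{t+1}\|^2=\|\xi_t\|^2-\eta(2-\eta)\|Q\xi_t\|^2,\qquad
\|\xi_t-S^t\xi\|\le2\sum_{s<t}\|Q\xi_s\| .
\]
The form $\sum_{t<L}\|QS^t\xi\|^2$ is positive definite on $Z^\perp$. By the second relation it is at most $C\sum_{t<L}\|Q\xi_t\|^2$. The first relation then gives $\|\xi_L\|^2\le(1-c\eta)\|\xi\|^2$, and so
\begin{equation}\label{sum}
\sum_{t\ge0}\|U_\eta^tSQ\|\le C/\nu .
\end{equation}
Now
\begin{equation}\label{duh}
\phi(t)=U_\eta^t\phi(0)+(2-\eta)\sum_{s<t}U_\eta^{t-1-s}SQN(\phi(s)).
\end{equation}
By induction, $\|\phi(t)\|\le\eps+C\eps^2/\nu\le2\eps$ when $\eps\le c\nu$.

For the entropic equilibrium, write $f_i=\feq_i(1+\zeta_i)$. Since $\ln(\feq_i/W_i)$ is affine in $\bm v_i$, we have $H(f)-H(\feq)=\sum_i\feq_i\Phi(\zeta_i)$. The collision replaces $\zeta$ by $-\theta\zeta$, with $\theta=1-\eta$. As $\Phi''(s)=1/(1+s)$, for $|\zeta|<\eta$ we get
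\[
\Phi(-\theta\zeta)\le\frac{\theta^2\zeta^2}{2(1-\theta|\zeta|)}\le\frac{\zeta^2}{2(1+|\zeta|)}\le\Phi(\zeta).
\]
Near rest, $|\zeta_i|\le C\|\phi\|$ with an absolute constant. So $\mathcal H$ does not increase while $\|\phi\|\le2c\nu$, and the argument of (a) closes the induction on any grid.

(c) By (\ref{N}), the nonlinear terms of two runs satisfy $\|N(\phi)-N'(\phi')\|\le C\eps\|\phi-\phi'\|+C\eps^3$. For $D=\sup_t\|\phi-\phi'\|$, Eqs.~(\ref{sum}) and (\ref{duh}) give $D\le C(\eps D+\eps^3)/\nu$. The first term is absorbed when $c$ is small.

For ELBE, $\sum_i\feq_i\Phi(-s\zeta_i)=\frac12s^2[1+O(|\zeta|)]\sum_i\feq_i\zeta_i^2$ uniformly in $|s|\le2$. Hence $\alpha=2+O(|\zeta|)$. ELBE thus adds to (\ref{F}) a term $SQ\,O(\eps^2)$, and the same estimate applies. \hfill$\square$

\medskip
We now show that the condition $\eps\le c\nu$ is of the right order. Label the nodes of the plane by $k=x+2y \bmod 5$. Every node either has $k=0$ or is the nearest neighbor of exactly one such node. Define
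\begin{equation}\label{b}
\bm b(k)=(0,0),\ (2,-1),\ (1,2),\ (-1,-2),\ (-2,1)\qquad\text{for }k=0,1,2,3,4.
\end{equation}
In Theorems 2--4, norms and sums refer to one period of the pattern, so the constants do not depend on the grid.

\medskip
\noindent\textbf{Theorem 2.} \emph{Consider LBGK on D2Q9 with any admissible equilibrium, on a grid whose sides are multiples of five.}

\emph{(a) For all small $\nu$ there is a steady solution $\phi^*=O(\nu)$, not in local equilibrium, with $\bm u=7\nu\,\bm b+O(\nu^2)$.}

\emph{(b) For each $K>21$ there are $\delta,C>0$ with the following property. Whenever $K\nu\le\eps\le\delta$, there is a state $\phi(0)=O(\eps)$, with $\bm u=\frac13\eps\bm b+O(\eps^2)$, from which the speed exceeds $\delta/2$ within $C/\eps$ steps.}

\medskip
\noindent\emph{Proof.} Let $V$ be the space of those $\phi$ that depend on position only through $k$, have $\sum_k\av\phi=0$, and are invariant under a simultaneous quarter turn of $\bm x$ and $\bm v$. The quarter turn sends $k$ to $2k$. The map $F_\eta$ preserves $V$.

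We first find the fixed vectors of $U$ in $V$. Put $h=P\phi=a+\bm b\cdot\bm v$ and $n=Q\phi$, with $a$ and $\bm b$ unknown for the moment. Put $s=v_x+2v_y$. For each velocity, $U\phi=\phi$ says that
\[
h(k+s)+n(k+s)=h(k)-n(k).
\]
For $\bm v=\bm 0$ this gives $n=0$. For the other eight velocities $s\not\equiv0$, and since five is odd the unique solution is
\begin{equation}\label{cay}
n(k)=-h(k+s)+h(k+2s)-h(k+3s)+h(k+4s).
\end{equation}
Here $a$ produces the part of $n$ that is odd in $\bm v$, and $\bm b$ produces the even part. It remains to impose $Pn=0$.

By symmetry, $a$ takes one value $a_0$ at $k=0$ and one value $a_1$ elsewhere. Equation (\ref{cay}) gives $\av{nv_x}=(a_0-a_1)/9$ at $k=1$. So $a$ is constant, and hence zero.

Also by symmetry, $\bm b(0)=\bm 0$, and $\bm b(2),\bm b(4),\bm b(3)$ are the successive quarter turns of $\bm b(1)=(b_1,b_2)$. At $k=0$, Eq.~(\ref{cay}) gives $n=-2(b_1+b_2)$ on the axis velocities and $n=4b_1$ on the diagonal ones. There $\av n=-\frac49(b_1+2b_2)$, so $\bm b$ is a multiple of (\ref{b}).

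For the field (\ref{b}), the values are as follows. The function $n$ is even in $\bm v$, while $h$ and $m$ are odd. The last row will be needed in Theorem 3.
\begin{equation}\label{tab}
\begin{array}{l|rrrr}
\bm v&(1,0)&(0,1)&(1,1)&(1,-1)\\ \hline
s \bmod 5&1&2&3&4\\
\text{weight of the pair }\pm\bm v&2/9&2/9&1/18&1/18\\
n\text{ at }k=0&-2&-2&8&8\\
h\text{ at }k=1&2&-1&1&3\\
n\text{ at }k=1&0&1&1&-5\\
m\text{ at }k=1&-1&3&-3&1
\end{array}
\end{equation}
The table confirms that $Pn=0$. So the kernel of $U-1$ in $V$ is spanned by $\psi=h+n$. As $U$ is orthogonal, $U-1$ is invertible on $V\cap\psi^\perp$. The four nodes $k\ne0$ contribute equally to all sums, and we obtain
\[
\|h\|^2=\frac{60}9,\qquad\|n\|^2=\frac{140}9,\qquad\|\psi\|^2=\frac{200}9,\qquad(n,h^2)=-\frac{80}9 .
\]
Since $S^{-1}\psi=h-n$, Eq.~(\ref{F}) gives the exact identity
\[
(\psi,F_\eta(\phi)-\phi)=-\eta(n,\phi)-(2-\eta)(n,N(\phi)).
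\]
Write $O_l$ for $O((|q|+|\eta|)^l)$. By (\ref{N}), $(n,N(q\psi))=\frac12q^2(n,h^2)+O(q^3)$. Therefore
\begin{equation}\label{amp}
\frac{(\psi,F_\eta(q\psi)-q\psi)}{\|\psi\|^2}=q\left(\frac25q-\frac7{10}\eta+O_2\right).
\end{equation}
Both coefficients are the same for all admissible equilibria.

(a) This is a bifurcation from a simple eigenvalue \cite{CR}. Put $\phi=q\psi+\xi$ with $\xi\in V\cap\psi^\perp$. The implicit function theorem solves the component of $F_\eta(\phi)=\phi$ orthogonal to $\psi$ for a smooth $\xi(q,\eta)$. It satisfies $\xi(0,\eta)=0$ and $\partial_q\xi(0,0)=0$, so $\xi=qO_1$. After division by $q$, the remaining equation is the smooth equation $\frac25q-\frac7{10}\eta+O_2=0$. Its solution gives
\begin{equation}\label{star}
\phi^*=\tfrac74\eta\,\psi+O(\eta^2)=21\nu\,\psi+O(\nu^2).
\end{equation}
The momentum of $\psi$ is $\bm b/3$ and $Q\psi\ne0$, so (a) follows.

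(b) The other modes in $V$ are almost undamped and must be controlled over a long time. We do this with an approximate solution of high order, in the manner of Grenier \cite{Gre}.

For each $M\ge2$ there are polynomials $\Gamma(q,\eta)\in V$ and $G(q,\eta)\in\mathbb R$ such that
\begin{equation}\label{curve}
\Gamma=q\psi+O_2,\qquad G=q+\tfrac25q^2-\tfrac7{10}\eta q+O_3,\qquad
F_\eta(\Gamma(q,\eta))-\Gamma(G(q,\eta),\eta)=O_{M+1}.
\end{equation}
To construct them, start from $\Gamma=q\psi$ and $G=q$, for which the residual is $O_2$. Adding homogeneous terms $\Gamma_l$ and $G_l$ of degree $l\ge2$ changes the residual by $(U-1)\Gamma_l-G_l\psi+O_{l+1}$. Since $V=(U-1)V\oplus\mathbb R\psi$, we can cancel its terms of degree $l=2,\dots,M$ in turn. Equation (\ref{amp}) identifies $G_2$.

Let $\kappa=(1-21/K)/5$, and recall that $\eta\le12\nu$. For $K\nu\le q\le\delta$, with $\delta$ small depending on $M$ and $K$, we have
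\[
\kappa q^2\le G-q\le q^2,\qquad\|\Gamma\|\le(\|\psi\|+1)q ,
\]
and the residual in (\ref{curve}) is at most $C_Mq^{M+1}$.

Put $q_0=\eps$, $q_{t+1}=G(q_t,\eta)$ and $\phi(0)=\Gamma(\eps,\eta)$. Let $t_*$ be the first time at which $q_t>\delta$. Before that time, $1/q_t-1/q_{t+1}\ge\kappa/2$. Hence $t_*\le2/(\kappa\eps)$, and also $q_{t_*}\le2\delta$.

Let $E_t=\|\phi(t)-\Gamma(q_t,\eta)\|$. By (\ref{F}), $\|DF_\eta(\phi)\|\le1+C\|\phi\|$. So, for $t<t_*$ and as long as $E_t\le q_t$,
\[
E_{t+1}\le(1+C_0q_t)E_t+C_Mq_t^{M+1},
\]
where $C_0$ does not depend on $M$. Choose $M\ge2$ with $M\kappa\ge C_0+1$, and then $\delta$ so small that also $C_M\delta^{M-1}\le1$. If $E_t\le C_Mq_t^M$, then $E_t\le q_t$ and
\[
E_{t+1}\le C_Mq_t^M(1+M\kappa q_t)\le C_Mq_{t+1}^M .
\]
Since $E_0=0$, this bound holds up to $t_*$. Thus $\phi(t_*)=q_{t_*}\psi+O(\delta^2)$. The speed at $k\ne0$ is then $\sqrt5\,q_{t_*}/3+O(\delta^2)$, which exceeds $\delta/2$ for small $\delta$. \hfill$\square$

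\medskip
Theorem 2 follows the growth only up to a fixed small speed. To reach breakdown, we use the fact that one velocity component can obey an exactly linear equation, so that its growth cannot saturate.

Take the standard or the entropic equilibrium, and let $f$ be independent of the last coordinate. Summing over the last velocity component $v_d$, define
\[
g_i=\sum_{v_d}f,\qquad W_i\chi_i=\sum_{v_d}v_df .
\]
From here on, $i$, $W_i$, $\bm v_i$, $\bm u$, $S$ and $\av\cdot$ refer to the lattice of dimension $d-1$. Thus $\av\chi=\rho u_d$.

For both equilibria, $\sum_{v_d}\feq$ is the corresponding equilibrium $g^{\rm eq}$ in dimension $d-1$, and it does not contain $u_d$. Moreover, $\sum_{v_d}v_d\feq=W_i\av\chi\sigma_i(\bm u)$. In the standard case $\sigma_i=1+3\bm u\cdot\bm v_i$. In the entropic case $\sigma_i=g_i^{\rm eq}/(\rho W_i)=1+3\bm u\cdot\bm v_i+O(u^2)$. Consequently, until breakdown, $g$ solves LBGK on its own, and $\chi$ solves the linear equation
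\begin{equation}\label{chi}
\chi(t+1)=S\big[(\eta-1)\chi+(2-\eta)\av\chi\,\sigma(\bm u)\big].
\end{equation}
In terms of the orthogonal map $T\chi=S(2\av\chi-\chi)$, the right side of (\ref{chi}) is
\begin{equation}\label{chi2}
T\chi+S\big[\eta(\chi-\av\chi)+6(\bm u\cdot\bm v)\av\chi\big]+O\big((\eta^2+\max u^2)\|\chi\|\big).
\end{equation}

\medskip
\noindent\textbf{Theorem 3.} \emph{Consider LBGK on D3Q27 with the standard or the entropic equilibrium, on a grid whose $x$ and $y$ sides are multiples of five. For all small $\nu$ there are data $\phi(0)=O(\nu)$ for which $\rho$, $u_x$ and $u_y$ are steady, $u_z(0)\not\equiv0$, and}
\[
u_z(t)=\lambda^tu_z(0),\qquad\lambda=1+\tfrac{60}{17}\nu+O(\nu^2)>1,
\]
\emph{until the run breaks down. The amplitude of $u_z(0)$ can be arbitrarily small.}

\medskip
\noindent\emph{Proof.} Let $g=W(1+\phi^*)$ be the steady state (\ref{star}). Then (\ref{chi}) does not depend on time, and $3\bm u\cdot\bm v=\frac74\eta h+O(\eta^2)$. Equation (\ref{chi}) preserves the space of those $\chi$ that depend on position only through $k$ and \emph{change sign} under the quarter turn.

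Let $T\chi=\chi$ in this space, and put $a=\av\chi$ and $m=\chi-a$. Up to a factor, the symmetry forces $a=(0,1,-1,-1,1)$ for $k=0,\dots,4$. As before, $m=0$ for $\bm v=\bm 0$, and otherwise $m$ is given by (\ref{cay}) with $a$ in place of $h$. This $m$ is odd in $\bm v$, so the constraint $\av m=0$ holds. It vanishes at $k=0$, and its values at $k=1$ are listed in (\ref{tab}).

Thus $1$ is a simple eigenvalue of the orthogonal map $T$ on this space, with eigenvector $a+m$. At $k=1$ the table gives $\av{m^2}=25/9$ and $\av{mh}=-10/9$. Since $S^{-1}(a+m)=a-m$, first-order perturbation theory applied to (\ref{chi2}) yields the real eigenvalue
\[
\lambda=1+\eta\,\frac{(a-m,\ m+\frac72ah)}{\|a+m\|^2}+O(\eta^2)
=1+\eta\,\frac{-\frac{25}9+\frac72\cdot\frac{10}9}{1+\frac{25}9}+O(\eta^2)
=1+\frac5{17}\eta+O(\eta^2).
\]
Its eigenvector $\chi^*=a+m+O(\eta)$ has $\av{\chi^*}\not\equiv0$. For any $0<\eps\le\nu$, the D3Q27 populations $f=w(v_z)[g_i+3\eps v_zW_i\chi_i^*]$ have marginal $g$ and $\chi=\eps\chi^*$. Hence $\rho u_z=\eps\lambda^t\av{\chi^*}$ exactly, until $|u_z|\ge1$ at some node. \hfill$\square$

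\medskip
In two dimensions, the setting of \cite{Luo}, we obtain breakdown at the cost of a logarithm. The data are explicit and use the customary initialization at local equilibrium.

\medskip
\noindent\textbf{Theorem 4.} \emph{Consider LBGK on D2Q9 with the standard or the entropic equilibrium, on a grid whose $x$ side is a multiple of three. Start from the local equilibrium with}
\begin{equation}\label{data}
\rho=1,\qquad(u_x,u_y)=\eps\left(-\sin\frac{2\pi x}3,\ \cos\frac{2\pi x}3\right).
\end{equation}
\emph{There is $c>0$ such that, if $0<\eps\le c$ and $\nu\ln(1/\eps)\le c\eps$, the run breaks down within $t_*=25\,\eps^{-1}\ln(1/\eps)$ steps.}

\medskip
\noindent\emph{Proof.} Suppose that it does not. We use the reduction (\ref{chi}) to D1Q3 and write $g=W(1+\phi)$. Both $\phi$ and $\chi$ have period three and are even under $(x,v)\to(-x,-v)$. Such functions form a five-dimensional space with the orthogonal basis
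\[
1,\qquad e_0=3v^2-1,\qquad e_1=\cos\frac{2\pi x}3,\qquad e_2=\sqrt3\,v\sin\frac{2\pi x}3,\qquad Y=e_0e_1 .
\]
Streaming fixes $1$ and $e_0$, and
\begin{equation}\label{S}
Se_1=\tfrac12(e_1+e_2-Y),\qquad Se_2=-\tfrac12(e_1+e_2+Y),\qquad SY=e_2-e_1 .
\end{equation}

Consider $\phi$ first. It stays orthogonal to $1$, and $\phi(0)=-\sqrt3\,\eps e_2+O(\eps^2)$. The map $U$ reverses $e_0$ and $Y$ and then streams. So $Ue_0=-e_0$, and
\[
Ue_2=-\tfrac12(e_1+e_2+Y),\qquad U^2e_2=\tfrac12(-e_1+e_2+Y),\qquad U^3e_2=-e_2 .
\]
The vectors $e_0,e_2,Ue_2,U^2e_2$ span the complement of $1$, so $U^3=-1$ there. Hence the third iterate of $F_0$ is $-\phi+R(\phi)+O(\|\phi\|^3)$, with $R$ quadratic. Because $R(-\phi)=R(\phi)$, the quadratic terms cancel in the sixth iterate:
\[
F_\eta^6(\phi)=\phi+O(\|\phi\|^3+\eta\|\phi\|).
\]
The number $\Delta=(\eps+\eta/\eps)\ln(1/\eps)$ is small when $c$ is small. Summing the errors over blocks of six steps, we find by induction that $\phi(t)=-\sqrt3\,\eps\,U^te_2+O(\eps\Delta)$ for $t\le t_*$. In particular,
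\[
3u_xv=-\sqrt3\,\eps\gamma_te_2+O(\eps\Delta),\qquad\gamma_t=\tfrac23(-1)^t+\tfrac13\cos\frac{\pi t}3 ,
\]
where $\gamma_t=1,-\frac12,\frac12,-1,\dots$ is the coefficient of $e_2$ in $U^te_2$.

Now consider $\chi$, and put $X=e_1-e_2$. By (\ref{S}), $T$ fixes $1$ and $e_1+e_2$, and
\[
Te_0=-e_0,\qquad TX=-Y,\qquad TY=X,\qquad\|X\|^2=\|Y\|^2=3 .
\]
Thus $T^4=1$. Let $A\chi=e_2\av\chi$, so that $SA=-TA$. By (\ref{chi2}), one step multiplies $\chi$ by $T(1+2\sqrt3\,\eps\gamma_tA)+O(\eps\Delta)$. Each successive block of twelve steps therefore multiplies it by
\[
1+\eps B+O(\eps\Delta),\qquad B=2\sqrt3\sum_{t=0}^{11}\gamma_tT^{-t}AT^t .
\]

We compute $B$. The eigenvalues of $T$ are fourth roots of unity, so the cosine in $\gamma_t$ contributes nothing. The term $(-1)^t$ retains only the matrix elements of $A$ between opposite eigenvalues of $T$. Those between $1$ and $-1$ vanish, since $Ae_0=0$ and $e_0$ is orthogonal to the range of $A$. In the plane of $X$ and $Y$ we have $AY=0$, $(Y,AX)=0$, and
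\[
(X,AX)=-\sum_{x=0}^2\sin^2\frac{2\pi x}3\cos\frac{2\pi x}3=\frac34 .
\]
Let $\Pi_X$ and $\Pi_Y$ be the orthogonal projections on $X$ and $Y$. The part of $A$ in this plane is $\Pi_X/4$, and conjugation by $T$ exchanges $\Pi_X$ and $\Pi_Y$. Hence
\[
B=2\sqrt3\,(\Pi_X-\Pi_Y).
\]

Put $\chi_\parallel=(\chi,X)/\sqrt3$ and $\chi_\perp=\|\chi-\Pi_X\chi\|$. Initially $\chi=\frac\eps2[X+(e_1+e_2)]+O(\eps^2)$, so $\chi_\parallel\ge\eps/2$ and $\chi_\perp\le2\chi_\parallel$. Take $c$ so small that the error $O(\eps\Delta)$ in a block has norm at most $\eps/3$. If $\chi_\perp\le2\chi_\parallel$ before a block, then $\|\chi\|\le3\chi_\parallel$, and after the block
\[
\chi_\parallel'\ge(1+2\sqrt3\,\eps-\eps)\chi_\parallel\ge e^{\eps}\chi_\parallel,\qquad
\chi_\perp'\le\chi_\perp+\eps\chi_\parallel\le2\chi_\parallel' .
\]
At time $t=12\lceil2\eps^{-1}\ln(1/\eps)\rceil\le t_*-2$ we therefore have $\chi_\parallel\ge1/(2\eps)$.

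Finally, $1-T^2=2(\Pi_X+\Pi_Y)$, $\av X=e_1$ and $\av Y=0$. So at $x=0$,
\[
\av{\chi(t)}-\av{\chi(t+2)}=\left(\tfrac2{\sqrt3}+O(\eps)\right)\chi_\parallel\ge\frac1{2\eps}.
\]
Since $\av\chi=\rho u_y$ and $\rho=1+O(\eps)$, we get $|u_y|\ge1$ at one of these two times. This is a contradiction. \hfill$\square$

\medskip
These theorems determine the thresholds. On a fixed grid, let $r_{\rm b}$ be the supremum of those $r$ for which no run with $\|\phi(0)\|<r$ breaks down. Define $r_\delta$ in the same way, with the added requirement that the speed stay below a sufficiently small fixed $\delta$. On the grids of Theorems 2, 3 and 4, respectively, LBGK satisfies for all small $\nu$
\begin{equation}
\begin{array}{ll}
c\nu\le r_\delta\le C\nu&\text{(D2Q9, every admissible equilibrium)},\\[2pt]
c\nu\le r_{\rm b}\le C\nu&\text{(D3Q27, standard or entropic equilibrium)},\\[2pt]
c\nu\le r_{\rm b}\le C\nu\ln(1/\nu)\quad&\text{(D2Q9, standard or entropic equilibrium)}.
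\end{array}
\end{equation}
For ELBE, $r_{\rm b}\ge1/60$ and $r_\delta\ge c\delta$, for every grid and every $\nu$. Periodicity is not essential in Theorems 2(b) and 4. Information moves one node per step, so the same growth occurs at the center of any square whose side exceeds twice the number of steps, whatever local boundary rules act outside it.

It remains to place these results among earlier ones. That aliasing can destabilize a linearly stable difference scheme goes back to Phillips \cite{Phi}. Fornberg \cite{For} and Aref and Daripa \cite{AD} studied short-period examples for scalar equations, and the idea of looking at such patterns comes from that literature. For lattice Boltzmann models, Wagner \cite{Wag} and Yong and Luo \cite{YL} proved that the usual polynomial equilibria admit no $H$-theorem. This does not by itself produce an unstable solution, and it does not cover the entropic equilibrium. Worthing, Mozer and Seeley \cite{WMS} studied the linear instability of background shear flows and obtained an empirical criterion. Junk and Yang \cite{JYang} proved convergence to smooth flows in the diffusive scaling, where the cell Reynolds number tends to zero. We know of no earlier determination of the order of the nonlinear threshold. There is no conflict with \cite{HK}, which concerns linearization about uniform states.

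Our thresholds are worst-case statements, and we do not claim that a particular cavity simulation excites these patterns. The constants in Theorem 1(b) and (c) may depend on the grid, except where stated. We have not shown that the logarithm for breakdown on D2Q9 can be removed, and we do not treat models with several relaxation times.

In summary, the equivalence between standard LBGK and the constant-relaxation scheme of \cite{Luo} extends to their failure. They agree for all time below an amplitude of order $\nu$. Both sustain, without forcing, a spurious steady flow whose cell Reynolds number $|\bm u|/\nu$ tends to $7\sqrt5$. Both break down from data of vanishing Mach number as $\nu\to0$. On the same data the entropy condition changes $\alpha$ from $2$ only by $O(\eps)$, and that change keeps the solution small forever.

\begin{thebibliography}{99}
\bibitem{Luo} L.-S. Luo, W. Liao, X. Chen, Y. Peng and W. Zhang, Phys. Rev. E \textbf{83}, 056710 (2011).
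\bibitem{KS} I. V. Karlin and S. Succi, arXiv:1107.3025 (2011).
\bibitem{HK} S. A. Hosseini and I. V. Karlin, \emph{Entropic equilibrium for the lattice Boltzmann method: Hydrodynamics and numerical properties}, arXiv:2303.08163 (2023).
\bibitem{AKO} S. Ansumali, I. V. Karlin and H. C. \"Ottinger, Europhys. Lett. \textbf{63}, 798 (2003).
\bibitem{KFO} I. V. Karlin, A. Ferrante and H. C. \"Ottinger, Europhys. Lett. \textbf{47}, 182 (1999).
\bibitem{GP} A. N. Gorban and D. Packwood, \emph{Possibility and impossibility of the entropy balance in lattice Boltzmann collisions}, arXiv:1111.5994 (2011).
\bibitem{JYong} M. Junk and W.-A. Yong, SIAM J. Numer. Anal. \textbf{47}, 1651 (2009).
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. \textbf{8}, 321 (1971).
\bibitem{Gre} E. Grenier, Comm. Pure Appl. Math. \textbf{53}, 1067 (2000).
\bibitem{Phi} N. A. Phillips, in \emph{The Atmosphere and the Sea in Motion}, edited by B. Bolin (Rockefeller Institute Press, New York, 1959), p.~501.
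\bibitem{For} B. Fornberg, Math. Comp. \textbf{27}, 45 (1973).
\bibitem{AD} H. Aref and P. K. Daripa, SIAM J. Sci. Stat. Comput. \textbf{5}, 856 (1984).
\bibitem{Wag} A. J. Wagner, Europhys. Lett. \textbf{44}, 144 (1998).
\bibitem{YL} W.-A. Yong and L.-S. Luo, Phys. Rev. E \textbf{67}, 051105 (2003).
\bibitem{WMS} R. A. Worthing, J. Mozer and G. Seeley, Phys. Rev. E \textbf{56}, 2243 (1997).
\bibitem{JYang} M. Junk and Z. Yang, Numer. Math. \textbf{112}, 65 (2009).
\end{thebibliography}

\end{document}
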